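\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Pe}{\mathrm{P}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ct}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Jucys--Murphy eigenspaces and fusion procedure\\ for the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fusion procedure attaches to pairs of standard Young tableaux solutions of the Yang--Baxter equation on irreducible representations of $\gl_N$, $\gl_{N|M}$, $U_q(\gl_N)$ and $U_q(\gl_{N|M})$. Up to a change of basis, these solutions depend only on the shapes of the tableaux. We give a short proof of this theorem, the same in the four cases. On a joint eigenspace of the Jucys--Murphy elements, a fused operator agrees with an operator commuting with the Hecke algebra. Schur's lemma then gives at once the invariance of the eigenspace and the independence of the tableau. No fusion formula is assumed.
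\end{abstract}

\section{Introduction}

\paragraph{1.} The fusion procedure of Kulish, Reshetikhin and Sklyanin \cite{KRS} multiplies copies of a solution of the Yang--Baxter equation on $V\otimes V$, with shifted spectral parameters, and restricts the product to a subspace of $V^{\otimes n}\otimes V^{\otimes m}$. Take for the initial solution the Yang solution, its $\Z/2\Z$-graded version, or the $q$-deformation of one of these. Take for the shifts the contents of two standard tableaux $\cT$ and $\cT'$. The main result of Poulain d'Andecy in \cite[Theorems 5.5 and 7.6, Corollaries 5.6, 6.3 and 7.7]{PdA} consists of three assertions.
\begin{enumerate}
\item The fusion function can be evaluated at the contents of $\cT$, and its image $W_\cT$ is the irreducible representation labelled by the shape of $\cT$.
\item The fused operators preserve the spaces $W_\cT\otimes W_{\cT'}$, and their restrictions satisfy the Yang--Baxter equation.
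\item Up to a change of basis, these restrictions depend only on the shapes of $\cT$ and $\cT'$.
\end{enumerate}
Our purpose is to give a simpler proof of this result, which is stated precisely as Theorem \ref{thm-main}.

\paragraph{2.} The known proof has a separate argument for each assertion. For (i), it quotes the fusion formula for primitive idempotents. This formula goes back to Jucys \cite{Ju1}, Cherednik \cite{Ch} and Nazarov \cite{Na1,Na2}. Its shortest proofs known to us are those of Molev \cite{Mo1} and of Isaev, Molev and Os'kin \cite{IMO}, recently recast in \cite[Section 2]{JKLMZ}. For (ii), the fusion function is moved through the fused operator by means of the Yang--Baxter equation. For (iii), two tableaux of the same shape are joined by a chain of admissible transpositions. An intertwiner is attached to each transposition, and it is moved through both the fused operator and the fusion function. The same three steps are used for $L$-operators in \cite[Section 3]{JLM}. We refer to \cite{PdA2} for a survey.

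\paragraph{3.} Here the three assertions come from one identity. We begin with the joint eigenspace $E_\cT\subset V^{\otimes n}$ of the Jucys--Murphy elements, which is an irreducible representation by Schur--Weyl duality. On $E_\cT\otimes V$, a row of $R$-matrices telescopes to an operator which commutes with the Hecke algebra and in which $\cT$ no longer appears (Proposition \ref{prop-key}). By Schur's lemma, such an operator preserves each space $E_\cT\otimes V$, and acts in the same way for all tableaux of a given shape. This yields (ii) and (iii) together. The inverse of the same identity shows that $W_\cT=E_\cT$, which is (i).

Thus the exchange relations between fused operators and the fusion function disappear, and so does the whole argument with admissible transpositions. Since we need only the image of the fusion function, neither the longest element of the symmetric group nor hook lengths occur. An affine change of the spectral parameter makes all formulas valid for $q=1$ as well as for $q\neq1$. From representation theory we quote two classical results, on which the known proof also rests: Schur--Weyl duality and the diagonal action of the Jucys--Murphy elements.

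\paragraph{4.} The identity itself is not new. For the symmetric group and the column tableau it is \cite[Proposition 2.12]{Na1}, where it is derived from the fusion formula. It is the usual tool for recognising evaluation modules of the Yangian, see \cite[Chapter 6]{Mo2}. Versions for all tableaux are proved directly, as a step towards the fusion formula, in \cite{Mo1}, \cite[Lemma 3.1]{IMO} and \cite[Lemma 2.2]{JKLMZ}. Our telescoping is a shortened form of the calculation in \cite{IMO}, and the cancellation of a pole against a zero in Section \ref{sec-image} is Molev's idea \cite{Mo1}. Lemma \ref{lem-YB} is standard. What we add is the observation that this one step, together with Schur's lemma, can replace the rest of the proof.

\paragraph{5.} Section \ref{sec-prel} fixes the notation and states the quoted results. Section \ref{sec-fus} defines the fused operators and the fusion function. Invariance and independence of the tableau are proved in Section \ref{sec-inv}. In Section \ref{sec-image} we determine the image of the fusion function and conclude.

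\section{Preliminaries}\label{sec-prel}

\paragraph{1. The Hecke algebra.} Throughout, $q$ is either $1$ or a non-zero complex number which is not a root of unity, and $\delta:=q-q^{-1}$. Let $V$ be a complex vector space with basis $e_1,\dots,e_{N+M}$, where $M=0$ is allowed. The parity of $e_i$ is $|i|:=0$ for $i\leq N$ and $|i|:=1$ for $i>N$. We write $\Pe$ for the ordinary flip of $V\otimes V$. For $X\in\End(V\otimes V)$, we write $X_{i,j}$ for $X$ acting in the positions $i$ and $j$ of a tensor power of $V$; no signs enter this notation. Define $\sigma\in\End(V\otimes V)$ by
\[
\sigma(e_i\otimes e_j):=\begin{cases}
q\,e_i\otimes e_i & \text{if } i=j\leq N,\\
-q^{-1}e_i\otimes e_i & \text{if } i=j>N,\\
(-1)^{|i||j|}\,e_j\otimes e_i+\delta\,e_i\otimes e_j & \text{if } i<j,\\
(-1)^{|i||j|}\,e_j\otimes e_i & \text{if } i>j.
\end{cases}
\]
The operators $\sigma_k:=\sigma_{k,k+1}$ on $V^{\otimes n}$ satisfy the defining relations
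\[
\sigma_k^2=\delta\sigma_k+1,\qquad \sigma_k\sigma_{k+1}\sigma_k=\sigma_{k+1}\sigma_k\sigma_{k+1},\qquad \sigma_k\sigma_l=\sigma_l\sigma_k\quad(|k-l|>1)
\]
of the Hecke algebra $H_n$, which is the group algebra of the symmetric group when $q=1$. We use the same letters for elements of $H_n$ and for the corresponding operators. On $V^{\otimes n}\otimes Z$, for any vector space $Z$, the algebra $H_n$ acts through the first factor.

\paragraph{2. The fundamental solution.} We set
\begin{equation}\label{def-R}
\hR(a,b):=\sigma-\frac{1+\delta a}{a-b}\qquad\text{and}\qquad R(a,b):=\hR(a,b)\,\Pe\,.
\end{equation}
For $q=1$ we have $R(a,b)=\sigma\Pe-\Pe/(a-b)$, which is the Yang solution if $M=0$ and its graded version otherwise. For $q\neq1$ we have
\[
R(a,b)=\Bigl(\sigma+\frac{\delta}{\alpha^{-1}-1}\Bigr)\Pe\qquad\text{with}\qquad\alpha=\frac{1+\delta a}{1+\delta b}\,.
\]
These are the four solutions considered in \cite{PdA}. As is well known (see \cite{Ji} or \cite[Section 2]{IMO}), the Hecke relations give the Yang--Baxter equation and the unitarity relation:
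\begin{gather}
R_{1,2}(a,b)R_{1,3}(a,c)R_{2,3}(b,c)=R_{2,3}(b,c)R_{1,3}(a,c)R_{1,2}(a,b)\,,\label{YB}\\
R_{1,2}(b,a)R_{2,1}(a,b)=\gamma(a,b):=\frac{(a-q^2b-q)(a-q^{-2}b+q^{-1})}{(a-b)^2}\,.\label{unit}
\end{gather}
Put $u*a:=u+a+\delta ua$. This is addition when $q=1$, and it is multiplication in the coordinate $1+\delta a$ when $q\neq1$. Hence
\begin{equation}\label{shift}
R(u*a,u*b)=R(a,b)\,.
\end{equation}
All identities below are identities of rational functions, so it suffices to prove them for generic values of the variables.

\paragraph{3. Tableaux and contents.} For $d\in\Z$, let $\ct d:=d$ if $q=1$ and $\ct d:=(q^{2d}-1)/\delta$ otherwise. These numbers are pairwise distinct. As $\ct{d\pm1}=q^{\pm2}\ct d\pm q^{\pm1}$, we have
\begin{equation}\label{gamma}
\gamma(z,\ct d)=\frac{(z-\ct{d+1})(z-\ct{d-1})}{(z-\ct d)^2}\,.
\end{equation}
A partition is identified with its diagram. The node $(r,s)$ lies in row $r$, in column $s$ and on the diagonal $s-r$. If the entry $k$ of a standard tableau $\cT$ lies on the diagonal $d$, we set $c_k(\cT):=\ct d$. Thus $c_k(\cT)$ is the classical content for $q=1$, and $1+\delta c_k(\cT)=q^{2d}$ is the quantum content for $q\neq1$. The nodes which can be added to a diagram lie on distinct diagonals, so the sequence of the $c_k(\cT)$ determines $\cT$.

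\paragraph{4. Jucys--Murphy elements and Schur--Weyl duality.} The Jucys--Murphy elements $x_k\in H_k$ are defined by
\begin{equation}\label{JM}
x_1:=0\qquad\text{and}\qquad x_{k+1}:=\sigma_kx_k\sigma_k+\sigma_k\,.
\end{equation}
For $q\neq1$, the elements $1+\delta x_k$ are their usual multiplicative version. For the next statement, see \cite{Ju2,Mu} when $q=1$, and \cite{DJ} or \cite[Chapter 3]{Ma} in general.

\begin{theorem}\label{thm-JM}
The element $x_{n+1}$ commutes with $H_n$. The irreducible $H_n$-modules $S_\lambda$ are indexed by the partitions $\lambda$ of $n$. The module $S_\lambda$ has a basis $(v_\cT)$, indexed by the standard tableaux of shape $\lambda$, such that $x_kv_\cT=c_k(\cT)v_\cT$ for $k=1,\dots,n$.
\end{theorem}

Let $U$ be $U(\gl_{N|M})$ if $q=1$ and $U_q(\gl_{N|M})$ otherwise, with its standard action on $V^{\otimes n}$. Schur--Weyl duality, in the four cases \cite{We,BR,Se,Ji,Mi,Moon}, gives the following.

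\begin{theorem}\label{thm-SW}
The actions of $U$ and $H_n$ on $V^{\otimes n}$ commute, and
\begin{equation}\label{SW}
V^{\otimes n}\cong\bigoplus_\lambda M_\lambda\otimes S_\lambda\,,
\end{equation}
where $\lambda$ runs over the partitions of $n$ with $\lambda_{N+1}\leq M$, and the $M_\lambda$ are irreducible $U$-modules.
\end{theorem}

For $M=0$, the module $M_\lambda$ has highest weight $\lambda$. From now on, ``tableau'' means a standard tableau whose shape satisfies $\lambda_{N+1}\leq M$. This condition survives the removal of the largest entry.

\section{Fused operators and the fusion function}\label{sec-fus}

Attach a variable $a_i$ to each position $i$ of a tensor power of $V$, and abbreviate $R_{i,j}(a_i,a_j)$ to $R_{i,j}$. A \emph{list} is a non-empty sequence of distinct positions, and juxtaposition denotes concatenation. For disjoint lists $I=(i_1,\dots,i_n)$ and $J=(j_1,\dots,j_m)$, we define the \emph{rows} and the \emph{columns}
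\[
R_{i,J}:=R_{i,j_1}\cdots R_{i,j_m}\qquad\text{and}\qquad R_{I,j}:=R_{i_n,j}\cdots R_{i_1,j}\,.
\]
The \emph{fused operator} is
\begin{equation}\label{def-fus}
R_{I,J}:=R_{I,j_1}\cdots R_{I,j_m}=R_{i_n,J}\cdots R_{i_1,J}\,.
\end{equation}
The two products are equal because any two factors $R_{i,j}$ with a common index occur in the same order in both. The \emph{fusion function} $F_I$ is the product of the $R_{i_k,i_l}$, $k<l$, in the lexicographic order of the pairs $(k,l)$. In other words, $F_i=\Id$ and $F_{iI}=R_{i,I}F_I$.

\begin{lemma}\label{lem-YB}
For pairwise disjoint lists $I,J,K$ and a position $j$ not in $I$, we have
\begin{gather}
R_{I,J}R_{I,K}R_{J,K}=R_{J,K}R_{I,K}R_{I,J}\,,\label{YB-lists}\\
F_{Ij}=R_{I,j}F_I\,.\label{F-rec}
\end{gather}
\end{lemma}

\begin{proof}
For three lists of length one, (\ref{YB-lists}) is (\ref{YB}). Otherwise, split one of the lists in two. Since operators in disjoint positions commute, the left hand side equals
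\[
\begin{array}{ll}
(R_{I'',J}R_{I'',K})(R_{I',J}R_{I',K})\,R_{J,K} & \text{if } I=I'I'',\\[0.3em]
R_{I,J'}\,(R_{I,J''}R_{I,K}R_{J'',K})\,R_{J',K} & \text{if } J=J'J'',\\[0.3em]
R_{I,J}\,(R_{I,K'}R_{J,K'})(R_{I,K''}R_{J,K''}) & \text{if } K=K'K''.
\end{array}
\]
By induction on the total length, (\ref{YB-lists}) holds for each of the two pieces. Applying it once for each piece reverses the order of the five factors, and this gives the right hand side.

Formula (\ref{F-rec}) is clear when $I$ has length one. If it holds for $I$, then by (\ref{YB-lists})
\[
F_{iIj}=R_{i,I}R_{i,j}R_{I,j}F_I=R_{I,j}R_{i,j}R_{i,I}F_I=R_{iI,j}F_{iI}\,.\qedhere
\]
\end{proof}

Let $\cT$ and $\cT'$ be tableaux with $n$ and $m$ nodes. Take $I=(1,\dots,n)$ and $J=(n+1,\dots,n+m)$. We denote by $R_{\cT,\cT'}(u)\in\End(V^{\otimes n}\otimes V^{\otimes m})$ the value of $R_{I,J}$ at
\[
a_i=u*c_i(\cT)\quad(1\leq i\leq n),\qquad a_{n+j}=c_j(\cT')\quad(1\leq j\leq m).
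\]
This is the fused solution of \cite{PdA}, with additive parameter $u$ if $q=1$ and multiplicative parameter $1+\delta u$ otherwise. Give the three lists in (\ref{YB-lists}) the parameters $u*v*c_i(\cT)$, $v*c_j(\cT')$ and $c_k(\cT'')$. By (\ref{shift}), we obtain
\begin{equation}\label{YB-fus}
R_{\cT,\cT'}(u)\,R_{\cT,\cT''}(u*v)\,R_{\cT',\cT''}(v)=R_{\cT',\cT''}(v)\,R_{\cT,\cT''}(u*v)\,R_{\cT,\cT'}(u)\,.
\end{equation}

\section{Invariant subspaces and Jucys--Murphy elements}\label{sec-inv}

\subsection{The subspaces $E_\cT$}

For a tableau $\cT$ of shape $\lambda$ with $n$ nodes, let
\[
E_\cT:=\{w\in V^{\otimes n}\ |\ x_kw=c_k(\cT)\,w\ \text{ for } k=1,\dots,n\}\,.
\]
Fix an isomorphism (\ref{SW}) for each $n$. By Theorem \ref{thm-JM}, the $x_k$ are diagonalisable on $V^{\otimes n}$. Since contents determine tableaux, $E_\cT=M_\lambda\otimes v_\cT$. So we have an isomorphism of $U$-modules
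\[
\iota_\cT:M_\lambda\to E_\cT\,,\qquad \xi\mapsto\xi\otimes v_\cT\,.
\]

\begin{lemma}\label{lem-Schur}
Let $Z$ be a finite-dimensional vector space, and let $X\in\End(V^{\otimes n}\otimes Z)$ commute with $H_n$. Then $X$ preserves $E_\cT\otimes Z$. The operator which it induces on $M_\lambda\otimes Z$ through $\iota_\cT$ is the same for all $\cT$ of shape $\lambda$.
\end{lemma}

\begin{proof}
By Schur's lemma, $X$ preserves each summand $M_\lambda\otimes S_\lambda\otimes Z$, and acts on it as the tensor product of an endomorphism of $M_\lambda\otimes Z$ with the identity of $S_\lambda$.
\end{proof}

\subsection{Rows and columns on $E_\cT\otimes V$}

Let $\Pi$ be the cyclic shift $w_1\otimes w_2\otimes\dots\otimes w_{n+1}\mapsto w_2\otimes\dots\otimes w_{n+1}\otimes w_1$ of $V^{\otimes(n+1)}$. For a partition $\lambda$ of $n$, set
\[
B_n:=\Pi\,\sigma_1^{-1}\cdots\sigma_n^{-1}\qquad\text{and}\qquad g_\lambda(z):=z\prod_{(r,s)\in\lambda}\gamma(z,\ct{s-r})\,.
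\]
For $k<n$, conjugation by $\sigma_1^{-1}\cdots\sigma_n^{-1}$ sends $\sigma_k$ to $\sigma_{k+1}$, by the braid relations, and conjugation by $\Pi$ sends $\sigma_{k+1}$ back to $\sigma_k$. So $B_n$, like $x_{n+1}$, commutes with $H_n$. It follows that \emph{the right hand sides of the two formulas below commute with $H_n$, and they depend on $\cT$ only through its shape}.

\begin{proposition}\label{prop-key}
Let $\cT$ be a tableau of shape $\lambda$ with $n$ nodes, and let $c_k:=c_k(\cT)$. On the subspace $E_\cT\otimes V$ we have
\begin{align}
R_{n+1,1}(z,c_1)\cdots R_{n+1,n}(z,c_n)&=z^{-1}B_n\,(z-x_{n+1})\,,\label{row}\\
R_{n,n+1}(c_n,z)\cdots R_{1,n+1}(c_1,z)&=g_\lambda(z)\,(z-x_{n+1})^{-1}B_n^{-1}\,.\label{column}
\end{align}
\end{proposition}

\begin{proof}
Put $\hR_k:=\hR_{k,k+1}(z,c_k)$. Write $R_{n+1,k}(z,c_k)=\Pe_{k,n+1}\hR_{k,n+1}(z,c_k)$ and move the flips to the left. As $\Pe_{1,n+1}\cdots\Pe_{n,n+1}=\Pi$, the left hand side of (\ref{row}) becomes $\Pi\,\hR_1\cdots\hR_n$.

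If a vector $y$ satisfies $x_ky=c_ky$, then (\ref{def-R}), the relation $\sigma_k-\delta=\sigma_k^{-1}$ and (\ref{JM}) give
\begin{equation}\label{step}
\begin{aligned}
(z-x_k)\hR_k\,y&=\bigl((z-x_k)\sigma_k-1-\delta z\bigr)y\\
&=(z\sigma_k^{-1}-x_k\sigma_k-1)\,y=\sigma_k^{-1}(z-x_{k+1})\,y\,.
\end{aligned}
\end{equation}
For $w\in E_\cT\otimes V$, this applies to $y=\hR_{k+1}\cdots\hR_nw$, because $x_k\in H_k$ commutes with $\sigma_{k+1},\dots,\sigma_n$. Starting from $x_1=0$ and using (\ref{step}) for $k=1,\dots,n$, we find
\[
z\,\hR_1\cdots\hR_nw=\sigma_1^{-1}(z-x_2)\hR_2\cdots\hR_nw=\dots=\sigma_1^{-1}\cdots\sigma_n^{-1}(z-x_{n+1})\,w\,.
\]
This proves (\ref{row}). By (\ref{unit}), the left hand side of (\ref{column}) is $z^{-1}g_\lambda(z)$ times the inverse of the left hand side of (\ref{row}). For generic $z$, the right hand side of (\ref{row}) is invertible, and it preserves $E_\cT\otimes V$ by Lemma \ref{lem-Schur}. We may therefore invert (\ref{row}) on this subspace, which gives (\ref{column}).
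\end{proof}

\subsection{Fused solutions on $M_\lambda\otimes M_\mu$}

\begin{theorem}\label{thm-inv}
Let $\cT$ and $\cT'$ be tableaux of shapes $\lambda$ and $\mu$. The operator $R_{\cT,\cT'}(u)$ preserves $E_\cT\otimes E_{\cT'}$. The operator which it induces on $M_\lambda\otimes M_\mu$ through $\iota_\cT\otimes\iota_{\cT'}$ depends only on $\lambda$, $\mu$ and $u$.
\end{theorem}

\begin{proof}
Let $n$ and $m$ be the sizes of $\lambda$ and $\mu$. By (\ref{def-fus}), $R_{\cT,\cT'}(u)$ is a product of $m$ columns. By (\ref{shift}), the $j$-th column is the left hand side of (\ref{column}), with the position $n+j$ in place of $n+1$ and with $z$ defined by $u*z=c_j(\cT')$. This $z$ is generic when $u$ is, since $1+\delta c_j(\cT')\neq0$. The corresponding right hand sides commute with $H_n$, so they preserve $E_\cT\otimes V^{\otimes m}$. On this subspace, $R_{\cT,\cT'}(u)$ therefore agrees with their product, which commutes with $H_n$ and depends only on $\lambda$, $\cT'$ and $u$. By Lemma \ref{lem-Schur}, $R_{\cT,\cT'}(u)$ preserves $E_\cT\otimes V^{\otimes m}$ and induces on $M_\lambda\otimes V^{\otimes m}$ an operator independent of the choice of $\cT$.

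By (\ref{def-fus}) again, $R_{\cT,\cT'}(u)$ is a product of $n$ rows. Apply the same argument to $\cT'$ and $H_m$, using (\ref{row}) with $z=u*c_i(\cT)$. It shows that $R_{\cT,\cT'}(u)$ preserves $V^{\otimes n}\otimes E_{\cT'}$ and induces on $V^{\otimes n}\otimes M_\mu$ an operator independent of the choice of $\cT'$.

Hence the intersection $E_\cT\otimes E_{\cT'}$ is preserved. The operator induced on $M_\lambda\otimes M_\mu$ is a restriction of each of the two induced operators above. So it is unchanged when $\cT$, or $\cT'$, is replaced by another tableau of the same shape.
\end{proof}

\begin{example}
For the Yang solution ($q=1$, $M=0$), we have $B_n=\Id$ and $x_{n+1}=\sum_{k\leq n}\Pe_{k,n+1}$. On $V^{\otimes n}\otimes E_{\cT'}$, the second half of the proof reads
\[
R_{\cT,\cT'}(u)=\Bigl(1-\frac{Q_n}{u+c_n(\cT)}\Bigr)\cdots\Bigl(1-\frac{Q_1}{u+c_1(\cT)}\Bigr),\qquad Q_i:=\sum_{j=1}^m\Pe_{i,n+j}\,.
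\]
The tableau $\cT'$ has disappeared, and the expression is symmetric in the last $m$ positions. For $\lambda=\mu=(2)$, it multiplies $e_1^{\otimes4}$ by $\frac{(u-1)(u-2)}{u(u+1)}$, in agreement with \cite[Example 5.7]{PdA}.\hfill$\triangle$
\end{example}

\section{Invariant subspaces as images of the fusion function}\label{sec-image}

It remains to recognise $E_\cT$ as the subspace defined by the fusion function. We write $F(a_1,\dots,a_n)$ for $F_{(1,\dots,n)}$.

\begin{lemma}\label{lem-zero}
If the node $(r,s)$ can be added to $\lambda$, then $g_\lambda$ has a simple zero at $\ct{s-r}$.
\end{lemma}

\begin{proof}
Let $d:=s-r$, and let $\nu_e$ be the number of nodes of $\lambda$ on the diagonal $e$. Since $(r,s)$ can be added,
\[
\nu_{d-1}=\min(r,s-1)\,,\qquad \nu_d=\min(r,s)-1\,,\qquad \nu_{d+1}=\min(r-1,s)\,.
\]
By (\ref{gamma}), the order of $g_\lambda(z)/z$ at $\ct d$ is $\nu_{d-1}+\nu_{d+1}-2\nu_d$. This is $1$ if $d\neq0$. It is $0$ if $d=0$, and then the factor $z$ supplies the zero.
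\end{proof}

\begin{proposition}\label{prop-image}
For every tableau $\cT$ with $n$ nodes, the consecutive evaluations
\begin{equation}\label{def-FT}
F(\cT):=F(a_1,\dots,a_n)\big\vert_{a_1=c_1(\cT)}\big\vert_{a_2=c_2(\cT)}\cdots\big\vert_{a_n=c_n(\cT)}
\end{equation}
are well defined, and the image of $F(\cT)$ is $E_\cT$.
\end{proposition}

\begin{proof}
For $n=1$ we have $F(\cT)=\Id$ and $E_\cT=V$. Assume the statement for $\cT$, of shape $\lambda$. Let $\cT^+$ be a tableau obtained from $\cT$ by adding the entry $n+1$, and put $c:=c_{n+1}(\cT^+)$. By (\ref{F-rec}),
\[
F(a_1,\dots,a_n,z)=R_{n,n+1}(a_n,z)\cdots R_{1,n+1}(a_1,z)\,\bigl(F(a_1,\dots,a_n)\otimes\Id\bigr)\,.
\]
While $z$ remains a variable, the first $n$ evaluations can be made in each factor. The image of $F(\cT)\otimes\Id$ is $E_\cT\otimes V$, so by (\ref{column}) their result is
\[
g_\lambda(z)\,(z-x_{n+1})^{-1}B_n^{-1}\bigl(F(\cT)\otimes\Id\bigr)\,.
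\]
As $x_{n+1}$ is diagonalisable, $(z-x_{n+1})^{-1}=\sum_b(z-b)^{-1}p_b$, where $p_b$ is its spectral projector for the eigenvalue $b$. By Lemma \ref{lem-zero}, the last expression is regular at $z=c$, with value
\[
F(\cT^+)=g_\lambda'(c)\,p_c\,B_n^{-1}\bigl(F(\cT)\otimes\Id\bigr)\,,\qquad g_\lambda'(c)\neq0\,.
\]
Both $B_n$ and $x_{n+1}$ preserve $E_\cT\otimes V$. So the image of $F(\cT^+)$ is $p_c(E_\cT\otimes V)$, the $c$-eigenspace of $x_{n+1}$ in $E_\cT\otimes V$. By definition, this is $E_{\cT^+}$.
\end{proof}

We can now collect the results. Recall that $U$ is any one of $U(\gl_N)$, $U(\gl_{N|M})$, $U_q(\gl_N)$ and $U_q(\gl_{N|M})$.

\begin{theorem}\label{thm-main}
Let $\cT$ and $\cT'$ run over the standard tableaux whose shapes $\lambda$ and $\mu$ satisfy $\lambda_{N+1},\mu_{N+1}\leq M$.
\begin{enumerate}
\item The operator $F(\cT)$ in (\ref{def-FT}) is well defined. Its image $W_\cT$ is an irreducible $U$-module isomorphic to $M_\lambda$.
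\item The fused operator $R_{\cT,\cT'}(u)$ preserves $W_\cT\otimes W_{\cT'}\cong M_\lambda\otimes M_\mu$. The restrictions $R^{\mathrm{res}}_{\cT,\cT'}(u)$ form a family of solutions of the Yang--Baxter equation (\ref{YB-fus}).
\item If $\widetilde\cT$ and $\widetilde\cT'$ also have the shapes $\lambda$ and $\mu$, then $R^{\mathrm{res}}_{\cT,\cT'}(u)$ and $R^{\mathrm{res}}_{\widetilde\cT,\widetilde\cT'}(u)$ are conjugate under the isomorphism $\iota_{\widetilde\cT}\,\iota_\cT^{-1}\otimes\iota_{\widetilde\cT'}\,\iota_{\cT'}^{-1}$, which does not depend on $u$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop-image} gives $W_\cT=E_\cT\cong M_\lambda$, which is (i). Theorem \ref{thm-inv} then gives (iii) and the invariance in (ii). Each factor of (\ref{YB-fus}) preserves $W_\cT\otimes W_{\cT'}\otimes W_{\cT''}$, so this equation holds for the restrictions.
\end{proof}

\begin{remark}
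Lemma \ref{lem-YB} uses only (\ref{YB}), so it holds for an arbitrary solution and contains \cite[Theorem 3.2]{PdA}. The invariance of the image of $F_I$ for an arbitrary solution \cite[Theorem 4.2]{PdA} was not needed above, but it also follows quickly. Let $\bar I$ be the list $I$ reversed. Then
\[
R_{I,j}F_I=F_{Ij}=F_IR_{\bar I,j}\qquad\text{and}\qquad R_{i,I}F_I=F_{iI}=F_IR_{i,\bar I}\,.
\]
The first formula is (\ref{F-rec}) followed by a reordering of commuting factors. The second follows by induction from $F_{iIj}=R_{I,j}R_{i,j}F_{iI}$. So columns and rows preserve the image of the fusion function, and by (\ref{def-fus}) the operator $R_{I,J}$ preserves $\mathrm{Im}\,F_I\otimes\mathrm{Im}\,F_J$.\hfill$\triangle$
\end{remark}

\end{document}
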